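\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}

\title[Variation of martingale transforms]{A short proof of the $p$-variation estimates\\ for martingale transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the $p$-variation estimates of Friz and Zorin-Kranich for martingale transforms and It\^o integrals from the scalar Burkholder--Davis--Gundy inequality, in the full range of exponents.
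A summation by parts and a doubling argument replace the weighted and vector-valued inequalities, the Davis decomposition, and the sewing lemma in the original proof.
\end{abstract}

\maketitle

\section{Statement of the main result}

\subsection{Background}
All processes below are defined on a filtered probability space $(\Omega,\calF,(\calF_t)_{t\ge0},\mathbb P)$.
For $0<p\le\infty$, we measure a two-parameter process $A=(A_{s,t})_{s\le t}$ by its \emph{$p$-variation}
\[
V^pA:=\sup_{L,\ u_0\le\dots\le u_L}\Bigl(\sum_{l=1}^{L}\abs{A_{u_{l-1},u_l}}^p\Bigr)^{1/p},
\]
read as $\sup_{s\le t}\abs{A_{s,t}}$ if $p=\infty$.
A one-parameter process $g$ is measured through its increments: $V^pg:=V^p(\delta g)$, where $\delta g_{s,t}:=g_t-g_s$.
Martingales have locally finite $p$-variation for $p>2$, by a theorem of L\'epingle \cite{Lep76}.
Rough path theory calls for a similar statement about integrals against a martingale, in which the regularities of integrand and integrator add up.

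These integrals are built from Riemann sums along \emph{adapted partitions}, that is, sequences $\pi$ of stopping times $0=\pi_0\le\pi_1\le\dotsb$ that tend to infinity.
Write $\floor{t,\pi}$ for the last point of $\pi$ in $[0,t]$, and put
\[
F^{(\pi)}_{s,t}:=F_{\floor{s,\pi},\floor{t,\pi}}.
\]
The Riemann sum for a two-parameter integrand $F$ is the elementary integral
\begin{equation}\label{eq:Pi-pi}
\Pi^\pi(F,g)_{s,t}:=\int_{(s,t]}F^{(\pi)}_{s,v-}\dif g_v
=\sum_{j:\ \pi_{j+1}>s,\ \pi_j<t}F_{\floor{s,\pi},\pi_j}\,(g_{\pi_{j+1}\wedge t}-g_{\pi_j\vee s}).
\end{equation}

\subsection{It\^o integral}
We give a new proof of the following result.
The conventions used in it are collected in Section~\ref{sec:notation}.

\begin{theorem}[{Friz and Zorin-Kranich \cite[Theorem 1.1]{FZ23}}]\label{thm:main}
Fix $i_{\max}\in\N$, and let the index $i$ run from $1$ to $i_{\max}$.
Consider exponents $q_0\in[1,\infty)$ and $q,q_1,r,p_1,p_{i,0},p_{i,1}\in(0,\infty]$ with
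\begin{equation}\label{eq:exponents}
\frac1q=\frac1{q_0}+\frac1{q_1},\qquad
\frac1r<\frac1{p_1}+\frac12,\qquad
\frac1r<\frac1{p_{i,1}}+\frac1{p_{i,0}}\quad\text{for all }i.
\end{equation}
Let $g$ be a \cadlag{} martingale, and let $F,F^i,\tilde F^i$ be \cadlag{} adapted two-parameter processes related by
\begin{equation}\label{eq:structure}
F_{s,u}-F_{t,u}=\sum_iF^i_{s,t}\tilde F^i_{t,u},\qquad s\le t\le u.
\end{equation}
\begin{enumerate}
\item\label{it:1} Uniformly over adapted partitions $\pi$,
\begin{equation}\label{eq:main}
\begin{split}
\norm{V^r\Pi^\pi(F,g)}_q
&\lesssim\norm{V^{p_1}F^{(\pi)}}_{q_1}\norm{V^\infty g}_{q_0}\\
&\quad+\sum_i\norm[\big]{V^{p_{i,1}}F^{i,(\pi)}\cdot V^{p_{i,0}}\Pi^\pi(\tilde F^i,g)}_q.
\end{split}
\end{equation}
\item\label{it:2} Assume in addition that, for each $i$, we have $\tilde F^i\in L^{q_1}(V^\infty)$ and
\begin{align}
\lim_\pi F^{i,(\pi)}&=F^i&&\text{in }L^{q_{i,1}}(V^{p_{i,1}}),\label{eq:hyp-F}\\
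\lim_\pi\Pi^\pi(\tilde F^i,g)&=:\Pi(\tilde F^i,g)&&\text{exists in }L^{q_{i,0}}(V^{p_{i,0}}),\label{eq:hyp-Pi}
\end{align}
where $q_{i,0},q_{i,1}\in[q,\infty]$ and $1/q=1/q_{i,0}+1/q_{i,1}$.
If the right-hand side of \eqref{eq:main-limit} is finite, then $\Pi^\pi(F,g)$ converges in $L^q(V^r)$.
Its limit $\Pi(F,g)$ obeys
\begin{equation}\label{eq:main-limit}
\begin{split}
\norm{V^r\Pi(F,g)}_q
&\lesssim\norm{V^{p_1}F}_{q_1}\norm{V^\infty g}_{q_0}\\
&\quad+\sum_i\norm[\big]{V^{p_{i,1}}F^{i}\cdot V^{p_{i,0}}\Pi(\tilde F^i,g)}_q,
\end{split}
\end{equation}
as well as Chen's relation: for $s\le t\le u$,
\begin{equation}\label{eq:Chen}
\Pi(F,g)_{s,u}=\Pi(F,g)_{s,t}+\Pi(F,g)_{t,u}+\sum_iF^i_{s,t}\,\Pi(\tilde F^i,g)_{t,u}.
\end{equation}
\end{enumerate}
\end{theorem}

The only martingale inequality that we quote is the scalar Burkholder--Davis--Gundy (BDG) inequality in finite discrete time, stated in \eqref{eq:BDG}.
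In particular, L\'epingle's inequality, which is the case $F\equiv1$, is not assumed.

\subsubsection{Relation to previous works}
When $F$ is the increment of a martingale, estimates of this kind were obtained in \cite{FV08,DMT12,CF19,KZ19}.
The proof of the general case in \cite{FZ23} rests on an $L^q(\ell^\rho)$ bound for families of martingale transforms.
For $q>1$, that bound comes from Os\k{e}kowski's weighted inequality \cite{Ose17}, the vector-valued Doob inequality, and duality.
It is extended to $q=1$, and then to $q<1$, by two level set arguments with a Banach space valued Davis decomposition.
The range $\rho<1$ is treated separately with the sewing lemma.
The later exposition \cite{ZK24} also goes through vector-valued inequalities and the Davis decomposition.

We use none of these steps.
Instead, we separate the integrand from the martingale \emph{before} taking expectations (Lemma~\ref{lem:factor}).
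What remains is the $\ell^2$ oscillation of a single scalar martingale, which is dominated pointwise by an ordinary square function (Lemma~\ref{lem:doubling}).
Martingale inequalities are thus applied only in $L^{q_0}$, where $q_0\ge1$.
The exponents $q$ and $\rho$ are reached by H\"older's inequality, so it makes no difference whether they lie above or below $1$.

Several ingredients are borrowed, although all are proved here.
Dividing by an increasing adapted process and summing by parts is a classical device in martingale inequalities, see \cite{GS72,Gar73}; our point is to restart it on each block of a partition.
The statement of Lemma~\ref{lem:doubling} is known from \cite[Lemma 2.2]{KZ19} for $q_0>1$ and follows from \cite[Lemma 2.6]{FZ23} for $q_0\ge1$, in both cases by way of weighted inequalities.
The reduction from variation to oscillation in Lemma~\ref{lem:stopping} is a condensed form of \cite[Lemma 3.1]{FZ23}, which builds on \cite{PX88,Bou89,ZK20}.
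The passage to continuous time follows the plan of \cite[Section 4.1]{FZ23}, with stopping times in the style of \cite{Bic81}.

\subsubsection{Further variants}
The argument yields somewhat more than Theorem~\ref{thm:main}.
In discrete time, it gives a pointwise bound (Theorem~\ref{thm:discrete}), and its continuous time consequence (Proposition~\ref{prop:continuous}) does not require \eqref{eq:structure}.
Since \eqref{eq:BDG} holds in Hilbert spaces with dimension-free constants, the same proof covers the Hilbert space valued version of the theorem noted in \cite{FZ23}, in which products are tensor products.

\subsection{Notation and conventions}\label{sec:notation}
We write $\norm{\cdot}_q$ for the (quasi-)norm of $L^q(\Omega)$.
Constants implied by $\lesssim$ depend only on the exponents and on $i_{\max}$.
They absorb the constants in quasi-triangle inequalities.

As in \cite{FZ23}, a two-parameter process $F$ is \emph{adapted} if each $F_{s,t}$ is $\calF_t$-measurable.
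It is \emph{\cadlag{}} if $F_{s',t'}$ has a limit as $(s',t')\to(s,t)$ within each of the four quadrants given by $s'<s$ or $s'\ge s$, and $t'<t$ or $t'\ge t$.
In the quadrant that contains $(s,t)$, this limit is $F_{s,t}$.

The space $L^q(V^p)$ consists of the processes $A$ with $\norm{V^pA}_q<\infty$.
It is complete, by $V^\infty\le V^p$ and Fatou's lemma.
Limits $\lim_\pi$ are taken along the net of adapted partitions, directed by inclusion.

The failure of a two-parameter process $\Pi$ to be additive is recorded by
\[
\delta\Pi_{s,t,u}:=\Pi_{s,u}-\Pi_{s,t}-\Pi_{t,u},\qquad s\le t\le u.
\]
For a three-parameter process $\Xi$, we put
\[
V^\rho\Xi:=\sup\Bigl(\sum_l\abs{\Xi_{s_l,t_l,u_l}}^\rho\Bigr)^{1/\rho},
\]
with the supremum over finite sequences $s_1\le t_1\le u_1\le s_2\le t_2\le\dotsb$.
For the product $(AB)_{s,t,u}:=A_{s,t}B_{t,u}$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
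V^\rho(AB)\le V^aA\cdot V^bB\qquad\text{if }1/\rho\le1/a+1/b.
\end{equation}

\section{Oscillation estimates in discrete time}\label{sec:osc}
Here we estimate a martingale transform on the blocks of one adapted partition.
Lemma~\ref{lem:doubling} does this for a martingale, and Lemma~\ref{lem:factor} reduces the general case to that one.

In Sections~\ref{sec:osc} and~\ref{sec:var}, time runs through a finite set $\{0,\dots,n\}$, and no constant depends on $n$.
An \emph{adapted partition} is now a random set
\[
\tau=\{0=\tau_0<\dots<\tau_K=n\}
\]
such that $\{t\in\tau\}\in\calF_t$ for all $t$.
With the convention $\tau_k=n$ for $k>K$, every $\tau_k$ is a stopping time.
We call $I_k=[\tau_k,\tau_{k+1}]$, $0\le k<K$, the \emph{blocks} of $\tau$, and define the \emph{oscillation}
\[
O^\rho_\tau\Pi:=\Bigl(\sum_{k<K}(V^\infty_{I_k}\Pi)^\rho\Bigr)^{1/\rho},
\qquad
V^\infty_I\Pi:=\max_{s,t\in I,\ s\le t}\abs{\Pi_{s,t}}.
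\]
For one-parameter processes, these symbols again refer to increments.

\subsection{Martingales}
The BDG inequality \cite{Bur66,Dav70} says that every martingale $N$ satisfies
\begin{equation}\label{eq:BDG}
\norm{SN}_{q_0}\lesssim\norm{V^\infty N}_{q_0}\lesssim\norm{SN}_{q_0},\qquad 1\le q_0<\infty,
\end{equation}
where $SN:=(\sum_{j<n}\abs{N_{j+1}-N_j}^2)^{1/2}$.
See \cite{BS15} for an elementary proof.

\begin{lemma}\label{lem:doubling}
For a martingale $N$, an adapted partition $\tau$, and $1\le q_0<\infty$,
\[
\norm{O^2_\tau N}_{q_0}\lesssim\norm{SN}_{q_0}.
\]
\end{lemma}
\begin{proof}
On the block $I_k$, put $x_t:=\abs{N_t-N_{\tau_k}}$.
Going from left to right, \emph{mark} a time $t\in(\tau_k,\tau_{k+1}]$ if $x_t>2x_{t'}$.
Here $t'$ is the last marked time in $(\tau_k,t)$, or $\tau_k$ if there is none.
Whether $t$ is marked is known at time $t$, so $\tau$ and the marked times together form an adapted partition $\sigma$.

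If no time in $(\tau_k,\tau_{k+1}]$ is marked, then $N$ is constant on $I_k$.
Otherwise, let $v$ be the last such time.
Since $x$ increases along the marked times, and $x_t\le2x_{t'}$ at the unmarked ones, we have $x\le2x_v$ on $I_k$.
Also $\abs{N_v-N_{v'}}\ge x_v-x_{v'}\ge x_v/2$.
Hence
\[
V^\infty_{I_k}N\le4x_v\le8\abs{N_v-N_{v'}}.
\]
As $v',v$ are consecutive points of $\sigma$ in $I_k$, this gives $O^2_\tau N\le8S\tilde N$, where $\tilde N_l:=N_{\sigma_l}$ for $0\le l\le n$.
By optional sampling, $\tilde N$ is a martingale, so \eqref{eq:BDG} yields
\[
\norm{S\tilde N}_{q_0}\lesssim\norm{V^\infty\tilde N}_{q_0}\le\norm{V^\infty N}_{q_0}\lesssim\norm{SN}_{q_0}.\qedhere
\]
\end{proof}

\subsection{Martingale transforms}
Given an adapted two-parameter process $F$ and a martingale $g$, the discrete time counterpart of \eqref{eq:Pi-pi} is
\begin{equation}\label{eq:Pi-discrete}
\Pi_{s,t}:=\sum_{s\le j<t}F_{s,j}(g_{j+1}-g_j).
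\end{equation}

\begin{lemma}\label{lem:factor}
Let $\Pi$ be given by \eqref{eq:Pi-discrete}, and let $0<\rho<\infty$ and $0<p\le\infty$ satisfy $1/\rho\le1/p+1/2$.
For each adapted partition $\tau$, there is a martingale $N$ such that, pointwise, $SN\le Sg$ and
\[
O^\rho_\tau\Pi\lesssim V^pF\cdot O^2_\tau N+V^\rho\delta\Pi.
\]
\end{lemma}
\begin{proof}
Start from $N_0:=0$ and, for $\tau_k\le j<\tau_{k+1}$, set
\[
a_j:=\max_{\tau_k\le v\le j}\abs{F_{\tau_k,v}},
\qquad
N_{j+1}-N_j:=\frac{F_{\tau_k,j}}{a_j}\,(g_{j+1}-g_j),
\]
with $0/0:=0$.
The fraction is bounded by $1$ in absolute value, and it is $\calF_j$-measurable because $\tau_k=\max(\tau\cap[0,j])$.
So $N$ is a martingale with $SN\le Sg$.

For $s<t$ in $I_k$, summation by parts gives
\begin{align*}
\Pi_{s,t}+\delta\Pi_{\tau_k,s,t}
&=\Pi_{\tau_k,t}-\Pi_{\tau_k,s}
=\sum_{s\le j<t}a_j(N_{j+1}-N_j)\\
&=a_s(N_t-N_s)+\sum_{s<j<t}(a_j-a_{j-1})(N_t-N_j).
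\end{align*}
The coefficients in the last line are nonnegative and add up to $a_{t-1}$.
Therefore
\[
V^\infty_{I_k}\Pi\le\max_{v\in I_k}\abs{F_{\tau_k,v}}\cdot V^\infty_{I_k}N
+\max_{s,t\in I_k,\ s\le t}\abs{\delta\Pi_{\tau_k,s,t}}.
\]
The blocks do not overlap.
So, as sequences in $k$, the first maximum has $\ell^p$ norm at most $V^pF$, and the second has $\ell^\rho$ norm at most $V^\rho\delta\Pi$.
Take $\ell^\rho$ norms and apply H\"older's inequality.
\end{proof}

\section{Variational estimates in discrete time}\label{sec:var}
The partitions in the definition of $V^r$ need not be adapted.
At the price of an arbitrarily small loss in the exponent, they can be replaced by a sequence of adapted ones, to which Section~\ref{sec:osc} applies.

\subsection{Stopping time construction}
We use the stopping times of \cite[Lemma 3.1]{FZ23}.

\begin{lemma}\label{lem:stopping}
Let $0<\rho<r<\infty$ and $\gamma:=(r-\rho)/(2\rho)$.
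For every adapted process $\Pi$ with $\Pi_{t,t}=0$ for all $t$, there are adapted partitions $\tau^{(m)}$, $m\ge0$, such that, pointwise,
\[
V^r\Pi\lesssim\sup_{m\ge0}2^{-\gamma m}O^\rho_{\tau^{(m)}}\Pi.
\]
\end{lemma}
\begin{proof}
Write $w(s,t):=V^\infty_{[s,t]}\Pi$.
For a given $m$, define stopping times
\[
T_0:=0,\qquad T_{k+1}:=\min\{t>T_k: w(T_k,t)>2^{-m}w(0,t)\},
\]
with $\min\emptyset=\infty$.
Let $\tau^{(m)}$ consist of $n$ and the finite $T_k$.
Put $O_m:=O^\rho_{\tau^{(m)}}\Pi$ and $Z:=\sup_m2^{-\gamma m}O_m$.
Note that $\tau^{(0)}=\{0,n\}$, so $w(0,n)=O_0\le Z$.

Fix $\omega\in\Omega$ and $u_0\le\dots\le u_L$, and let $y_l:=\abs{\Pi_{u_{l-1},u_l}}$.
Every $l$ with $y_l\ne0$ lies in one of the sets
\[
\Lambda_m:=\{l: 2^{-m}w(0,u_l)<y_l\le2^{1-m}w(0,u_l)\},\qquad m\ge1.
\]
Fix $m$.
If $l\in\Lambda_m$ and $T_k\le u_l<T_{k+1}$, then $u_{l-1}<T_k$.
Indeed, otherwise $w(T_k,u_l)\ge y_l>2^{-m}w(0,u_l)$, which would force $T_{k+1}\le u_l$.
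Thus $T_k\in(u_{l-1},u_l]$, and each $k$ arises from at most one $l\in\Lambda_m$.
If $T_{k+1}<\infty$, this $l$ satisfies
\[
y_l\le2^{1-m}w(0,T_{k+1})\le2w(T_k,T_{k+1}).
\]
For the one $k$ with $T_k<T_{k+1}=\infty$, we use $y_l\le Z$.
Since also $y_l\le2^{1-m}Z$ on $\Lambda_m$, we obtain
\[
\sum_{l\in\Lambda_m}y_l^r\le(2^{1-m}Z)^{r-\rho}\bigl((2O_m)^\rho+Z^\rho\bigr)\lesssim2^{-m(r-\rho)/2}Z^r.
\]
Summing over $m$ gives $\sum_ly_l^r\lesssim Z^r$.
\end{proof}

\subsection{Pointwise bound for discrete sums}
The three lemmas combine as follows.

\begin{theorem}\label{thm:discrete}
Let $0<\rho<r<\infty$ and $0<p\le\infty$ satisfy $1/\rho\le1/p+1/2$, and let $\Pi$ be given by \eqref{eq:Pi-discrete}.
There is a random variable $G\ge0$ such that
\[
V^r\Pi\lesssim V^pF\cdot G+V^\rho\delta\Pi
\]
pointwise, and $\norm{G}_{q_0}\lesssim\norm{V^\infty g}_{q_0}$ for every $q_0\in[1,\infty)$.
\end{theorem}
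\begin{proof}
Take the partitions $\tau^{(m)}$ from Lemma~\ref{lem:stopping}, and the corresponding martingales $N^{(m)}$ from Lemma~\ref{lem:factor}.
By these two lemmas, the pointwise bound holds with
\[
G:=\sum_{m\ge0}2^{-\gamma m}O^2_{\tau^{(m)}}N^{(m)}.
\]
Minkowski's inequality, Lemma~\ref{lem:doubling}, and \eqref{eq:BDG} give
\[
\norm{G}_{q_0}\lesssim\sum_{m\ge0}2^{-\gamma m}\norm{SN^{(m)}}_{q_0}\lesssim\norm{Sg}_{q_0}\lesssim\norm{V^\infty g}_{q_0}.\qedhere
\]
\end{proof}

\section{Estimates for the It\^o integral}
We return to continuous time.
Sampling transfers Theorem~\ref{thm:discrete} to the Riemann sums \eqref{eq:Pi-pi}.
Applied to one such sum, the resulting estimate gives part~\ref{it:1} of Theorem~\ref{thm:main}; applied to a difference of two, it gives part~\ref{it:2}.

\subsection{Riemann sums}
\begin{proposition}\label{prop:continuous}
Let $\rho,r,p$ be as in Theorem~\ref{thm:discrete}, and $q,q_0,q_1$ as in Theorem~\ref{thm:main}.
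For a \cadlag{} adapted process $F$, a \cadlag{} martingale $g$, and an adapted partition $\pi$,
\begin{equation}\label{eq:continuous}
\norm{V^r\Pi^\pi(F,g)}_q\lesssim\norm{V^pF^{(\pi)}}_{q_1}\norm{V^\infty g}_{q_0}+\norm{V^\rho\delta\Pi^\pi(F,g)}_q.
\end{equation}
\end{proposition}
\begin{proof}
For $M\ge1$, put $T:=\pi_M\wedge M$.
List the times
\[
\pi_j\wedge T\quad(0\le j\le M),\qquad (k2^{-M})\wedge T\quad(0\le k\le M2^M)
\]
in increasing order, with repetitions, as $\sigma_0\le\dots\le\sigma_n$.
These are bounded stopping times.
No point of $\pi$ lies strictly between $\sigma_j$ and $\sigma_{j+1}$, so
\[
\Pi^\pi(F,g)_{\sigma_a,\sigma_b}=\sum_{a\le j<b}F^{(\pi)}_{\sigma_a,\sigma_j}(g_{\sigma_{j+1}}-g_{\sigma_j}).
\]
By optional sampling, this has the form \eqref{eq:Pi-discrete} for the filtration $(\calF_{\sigma_j})_j$.
Let $W_M$ be its $r$-variation in $(a,b)$.
Sampling does not increase any variation, so Theorem~\ref{thm:discrete} and H\"older's inequality bound $\norm{W_M}_q$ by a constant times the right-hand side of \eqref{eq:continuous}.

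For fixed $\omega$, any finite set of nonnegative dyadic rationals is contained in $\{\sigma_0,\dots,\sigma_n\}$ once $M$ is large.
Since $\Pi^\pi(F,g)$ is jointly right continuous, $V^r\Pi^\pi(F,g)\le\liminf_MW_M$.
Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~\ref{it:1}]
The inequalities in \eqref{eq:exponents} are strict, and $V^r$ decreases in $r$.
In both parts of the theorem, we may therefore assume $r<\infty$ and fix $\rho<r$ such that \eqref{eq:exponents} still holds with $\rho$ in place of $r$.

By \eqref{eq:Pi-pi} and \eqref{eq:structure},
\begin{equation}\label{eq:Chen-pi}
\delta\Pi^\pi(F,g)_{s,t,u}
=\int_{(t,u]}\bigl(F^{(\pi)}_{s,v-}-F^{(\pi)}_{t,v-}\bigr)\dif g_v
=\sum_iF^{i,(\pi)}_{s,t}\,\Pi^\pi(\tilde F^i,g)_{t,u}.
\end{equation}
Insert this into \eqref{eq:continuous} with $p=p_1$, and use \eqref{eq:Holder}.
\end{proof}

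\subsection{Convergence}
It remains to approximate the integrand uniformly and pass to the limit.
The next lemma is a version of \cite[Lemma 4.1]{FZ23} in which $F^i$ need not vanish on the diagonal.

\begin{lemma}\label{lem:approx}
If \cadlag{} adapted processes $F,F^i,\tilde F^i$ satisfy \eqref{eq:structure}, and $\tilde F^i\in L^{q_1}(V^\infty)$ for all $i$, then $\lim_\pi\norm{V^\infty(F-F^{(\pi)})}_{q_1}=0$.
\end{lemma}
\begin{proof}
Let $H:=(F,F^1,\dots,F^{i_{\max}})$, with the maximum norm, and consider the random pseudometric
\[
d(t,t'):=\sup_{s\ge0}\abs{H_{s\wedge t,t}-H_{s\wedge t',t'}}.
\]
We claim that
\begin{equation}\label{eq:regulated}
d(t_k,t_k')\to0\quad\text{if }t_k,t_k'\to t\text{ and these times are all}\ge t\text{ or all}<t.
\end{equation}
Indeed, any sequence $s_k\le t_k\vee t'_k$ has a subsequence that converges to some $s\le t$ with all terms $\ge s$ or all terms $<s$.
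Along it, $(s_k\wedge t_k,t_k)$ and $(s_k\wedge t_k',t_k')$ approach $(s,t)$ from the same quadrant, so the values of $H$ at these points have the same limit.

Fix $\epsilon>0$.
Put $\pi_0:=0$ and
\[
\pi_{j+1}:=(\pi_j+1)\wedge\inf\{t:D^j_t\ge\epsilon\},\qquad
D^j_t:=\sup_{u\le t}d(u\wedge\pi_j,u).
\]
The process $D^j$ is increasing, vanishes up to time $\pi_j$, and is right continuous by \eqref{eq:regulated}.
It is adapted, since right continuity reduces the suprema to countable ones.
So $\pi_{j+1}$ is a stopping time, and $\pi_{j+1}>\pi_j$.
If the $\pi_j$ had a finite limit, then for large $j$ there would be $u_j\in[\pi_j,\pi_{j+1}]$ with $d(\pi_j,u_j)>\epsilon/2$, contrary to \eqref{eq:regulated}.
Thus $\pi$ is an adapted partition.

Let $\pi'\supseteq\pi$ and write $\bar t:=\floor{t,\pi'}$.
The times $\bar t$ and $t$ lie in the same interval $[\pi_j,\pi_{j+1})$, so $d(\bar t,t)\le2\epsilon$.
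Relation \eqref{eq:structure} with its first two times equal gives $\sum_iF^i_{s,s}\tilde F^i_{s,t}=0$.
Hence, by \eqref{eq:structure} again,
\[
F_{\bar s,\bar t}-F_{s,t}=(F_{\bar s,\bar t}-F_{\bar s,t})+\sum_i(F^i_{\bar s,s}-F^i_{s,s})\tilde F^i_{s,t}.
\]
The first bracket is at most $d(\bar t,t)$ in absolute value, and both $F^i_{\bar s,s}$ and $F^i_{s,s}$ are within $d(\bar s,s)$ of $F^i_{\bar s,\bar s}$.
Consequently,
\[
V^\infty(F-F^{(\pi')})\le2\epsilon+4\epsilon\sum_iV^\infty\tilde F^i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~\ref{it:2}]
Keep $\rho$ from the proof of part~\ref{it:1}, and abbreviate $\Pi^\pi:=\Pi^\pi(F,g)$.
By \eqref{eq:Holder} and H\"older's inequality on $\Omega$, the product $(A,B)\mapsto AB$ is a bounded bilinear map
\[
L^{q_{i,1}}(V^{p_{i,1}})\times L^{q_{i,0}}(V^{p_{i,0}})\to L^q(V^\rho).
\]
So \eqref{eq:Chen-pi}, \eqref{eq:hyp-F}, and \eqref{eq:hyp-Pi} imply
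\begin{equation}\label{eq:defect-limit}
\lim_\pi\delta\Pi^\pi=\Xi:=\sum_iF^i\,\Pi(\tilde F^i,g)\qquad\text{in }L^q(V^\rho).
\end{equation}

We show that the net $(\Pi^\pi)$ is Cauchy in $L^q(V^r)$.
If $\norm{V^{p_1}F}_{q_1}$ or $\norm{V^\infty g}_{q_0}$ vanishes, then so does every $\Pi^\pi$.
Otherwise, both are finite by hypothesis.
If $p_1=\infty$, let $p:=\infty$.
If not, choose $p\in(p_1,\infty)$ with $1/\rho\le1/p+1/2$.
In either case,
\begin{equation}\label{eq:F-limit}
\lim_\pi F^{(\pi)}=F\qquad\text{in }L^{q_1}(V^p).
\end{equation}
For $p=\infty$, this is Lemma~\ref{lem:approx}.
For $p<\infty$, it follows from that lemma and H\"older's inequality, because $V^{p_1}F^{(\pi)}\le V^{p_1}F$ and
\[
V^pA\le(V^{p_1}A)^{p_1/p}(V^\infty A)^{1-p_1/p}.
\]
For $\pi\subseteq\pi'$, we have $(F^{(\pi)})^{(\pi')}=F^{(\pi)}$, so $\Pi^{\pi'}-\Pi^\pi=\Pi^{\pi'}(F-F^{(\pi)},g)$ by \eqref{eq:Pi-pi}.
Proposition~\ref{prop:continuous} gives
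\begin{align*}
\norm{V^r(\Pi^{\pi'}-\Pi^\pi)}_q
&\lesssim\norm{V^p(F^{(\pi')}-F^{(\pi)})}_{q_1}\norm{V^\infty g}_{q_0}\\
&\quad+\norm{V^\rho(\delta\Pi^{\pi'}-\delta\Pi^\pi)}_q.
\end{align*}
By \eqref{eq:F-limit} and \eqref{eq:defect-limit}, the right-hand side tends to $0$ along $\pi$, uniformly in $\pi'\supseteq\pi$.
Hence the limit $\Pi(F,g)$ exists.

Since variation norms dominate the supremum norm, \eqref{eq:defect-limit} shows that $\delta\Pi(F,g)=\Xi$ almost surely, which is \eqref{eq:Chen}.
Finally, passing to the limit in \eqref{eq:continuous} with $p=p_1$ gives
\[
\norm{V^r\Pi(F,g)}_q\lesssim\norm{V^{p_1}F}_{q_1}\norm{V^\infty g}_{q_0}+\norm{V^\rho\Xi}_q,
\]
and \eqref{eq:Holder} turns this into \eqref{eq:main-limit}.
\end{proof}

\end{document}
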